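\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\NRD}{NRD}
\DeclareMathOperator{\VC}{VC}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calZ}{\mathcal{Z}}

\title{Shattered sets and code sparsification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lovett, Meka and Wang, sharpening a theorem of Brakensiek and Guruswami, proved
that every code $\calC\subseteq\{0,1\}^n$ of non-redundancy $k$ has an
$\eps$-sparsifier on $\eps^{-2}k\log n\cdot\mathrm{poly}(\log(k/\eps),\log\log n)$
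coordinates. We give a short proof that uses only the Sauer--Shelah lemma and the
Chernoff bound. It also removes the $\log\log n$ factors.

The new step is to puncture a maximal collection of disjoint sets, each shattered
by codewords of low weight. This replaces Gilmer's entropy lemma, LP duality and
the extremal moonflower bound. It also yields the universe reduction theorem for
moonflower-free families, with a bound that is tight up to a constant.
\end{abstract}

\section{Introduction}

Sparsification is the study of how much of a combinatorial object can be discarded
while a prescribed family of measurements stays nearly the same. Bencz\'ur and
Karger \cite{BK96} showed that a near-linear number of reweighted edges suffices to
approximate every cut of a graph. Khanna, Putterman and Sudan \cite{KPS24} extended
this to the weights of codewords in a linear code. Brakensiek and Guruswami
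\cite{BG25} then handled arbitrary binary codes, with a parameter called
\emph{non-redundancy} in the role of dimension. Most recently, Lovett, Meka and
Wang \cite{LMW26} simplified their argument and reduced the dependence on the block
length to essentially one logarithm.

Both proofs for arbitrary codes rely on the entropy method that Gilmer
\cite{Gil22} developed for the union-closed sets conjecture, as refined by Sawin
\cite{Saw23}. Both then need the minimax theorem and an iterative sampling process
to turn an entropy bound into a set of coordinates. In contrast, approximation with
\emph{additive} error needs only the Sauer--Shelah lemma and the Chernoff bound.
This suggests a question:
\[
\textit{Are these two classical tools enough for multiplicative error as well?}
\]
We show that they are.

\subsection{Moonflowers}

We identify a codeword with its support, so that a code is a family of sets.

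\begin{definition}[Non-redundancy \cite{BG25}]
Let $\calF\subseteq 2^V$. A set $D\subseteq V$ is \emph{non-redundant} if every
$x\in D$ has some $S\in\calF$ with $S\cap D=\{x\}$. The largest size of such a set
is denoted $\NRD(\calF)$.
\end{definition}

In \cite{LMW26}, a collection of $k$ sets is called a \emph{$k$-moonflower} if each
of them has a point that lies in none of the others. Thus $\calF$ has no
$(k+1)$-moonflower exactly when $\NRD(\calF)\le k$. The argument of \cite{LMW26}
starts from the fact that such a family has at most $\binom{k+w}{w}$ members of
size at most $w$. To our knowledge this bound first appeared in work of F\"uredi
and Tuza \cite{FT85}. Our proof does not use it.

\subsection{Universe reduction}

Write $\calF^{\le w}$ for the members of $\calF$ of size at most $w$, and
$\calF^{\le w}_{\bar I}:=\{S\setminus I: S\in\calF^{\le w}\}$ for what remains of
them after $I$ is punctured. The difficult part of \cite{BG25,LMW26} is to find a
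small $I$ for which this family is small. We control its VC dimension instead, and
do so for all $w$ at once.

\begin{theorem}[Reducing the VC dimension]\label{thm:vc}
Let $\calF\subseteq2^V$ have $\NRD(\calF)\le k$, and let $t\ge1$ be real. There is
a set $I\subseteq V$ with $|I|\le128kt$ such that
$\VC\bigl(\calF^{\le w}_{\bar I}\bigr)\le w/t$ for every $w\ge0$.
\end{theorem}

The Sauer--Shelah lemma converts this into a counting bound.

\begin{corollary}[Universe reduction]\label{cor:universe}
Let $\NRD(\calF)\le k$ with $k\ge1$, and let $\lambda\in(0,1]$. There is a set $I$
with $|I|\le384\,(k/\lambda)\ln(ek/\lambda)$ such that
$\bigl|\calF^{\le w}_{\bar I}\bigr|\le\exp(\lambda w)$ for every $w\ge 0$.
\end{corollary}

The corresponding theorem of \cite{LMW26} treats one value of $w$ and punctures
$O((k/\lambda)\log^3(kw/\lambda))$ points. As a function of $k$ and $\lambda$, our
bound is optimal up to a constant (Lemma~\ref{lem:lower}).

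\subsection{Code sparsification}

Let $\calC\subseteq\{0,1\}^n$. An \emph{$\eps$-sparsifier} of $\calC$ consists of
a set $T\subseteq[n]$ and weights $\alpha:T\to\mathbb{R}_{\ge0}$ such that
\[
(1-\eps)\sum_{i=1}^n x_i\ \le\ \sum_{i\in T}\alpha(i)x_i\ \le\
(1+\eps)\sum_{i=1}^n x_i\qquad\text{for all }x\in\calC .
\]
For codes of non-redundancy $k$, the bound of \cite{BG25} is
$|T|=O(\eps^{-2}k\log^6n)$, and that of \cite{LMW26} is
$|T|\le\eps^{-2}k\log n\cdot\mathrm{poly}(\log(k/\eps),\log\log n)$ for
$\eps<1/4$. Our main result contains the latter.

\begin{theorem}[Code sparsification]\label{thm:main}
Let $n\ge2$, $k\ge1$ and $\eps\in(0,1)$. Every $\calC\subseteq\{0,1\}^n$ with
$\NRD(\calC)\le k$ has an $\eps$-sparsifier $(T,\alpha)$ with
\[
|T|=O\left(\frac{k\log n}{\eps^2}\cdot\log^2(2k)\,\log(2k/\eps)\right).
\]
\end{theorem}

The factor $\log n$ cannot be avoided: for large $n$, some codes need
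$\Omega(\eps^{-1}k\log(n/k))$ coordinates \cite{LMW26}.

\paragraph{Bounds in terms of other parameters.}
For $\mathbb{F}_2$-linear codes, $O(\dim(\calC)/\eps^2)$ coordinates suffice
\cite{BKMT26}. For arbitrary codes, \cite{BGP26} gives a bound that is near-linear
in the \emph{chain length} and independent of $n$. Chain length can equal $n$ when
the non-redundancy is $1$, so that result does not imply Theorem~\ref{thm:main}.

\subsection{Proof overview}

\paragraph{Universe reduction.}
Call a nonempty set $D$ a \emph{block} if it is shattered by the members of
$\calF$ of size at most $t|D|$. Let $I$ be the union of a maximal collection of
disjoint blocks. The bound on the VC dimension outside $I$ is immediate from
maximality, so the only issue is the size of $I$.

Suppose first that the sets shattering each block avoided all other blocks. Then
unions of these sets would shatter $I$, which forces $|I|\le k$. In general, a set
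used for $D$ may spill into as many as $t|D|$ points of other blocks. We therefore
keep each block with probability $q=1/(4t)$. The total size of the blocks shrinks
by a factor $q$, while the spill shrinks by $q^2$. The surviving points are then
approximately shattered by unions, and the Sauer--Shelah lemma allows only $O(k)$
such points. Hence $|I|=O(k/q)$.

\paragraph{Code sparsification.}
We keep $I$, retain a random half of the other coordinates with doubled weight, and
repeat. In one round, a set of current size $w$ suffers a relative error of about
$\sqrt{\min\{1/t,\,k/w\}}$, up to a logarithm, and no error if $w<t$. Its size
falls geometrically from round to round. So only $O(\log 2k)$ rounds contribute
significantly to its error, however large $n$ is.

\paragraph{Relation to earlier arguments.}
The new ingredient is Theorem~\ref{thm:vc}, with its proof by packing blocks.
Several ideas around it are borrowed. Non-redundancy was identified with the VC
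dimension of the union closure in \cite{BCK20,BG25}. The plan of forming many
different unions and comparing their number with the Sauer--Shelah bound is from
\cite{BG25}, where it is carried out with entropy. The recursion of puncturing and
subsampling is from \cite{KPS24,BG25}. The geometric summation of errors that gives
a single $\log n$ is from \cite{LMW26}, and Section~\ref{sec:sparsify} follows that
paper's scheme, with one punctured set per round in place of one for each weight
class. The packing itself is similar in spirit to the forest packings of Nagamochi
and Ibaraki \cite{NI92}, which were used for cut sparsification in \cite{FHHP11}.

\subsection{Organization}

Section~\ref{sec:prelim} collects standard facts. Theorem~\ref{thm:vc} is proved in
Section~\ref{sec:packing} and Theorem~\ref{thm:main} in Section~\ref{sec:sparsify}.
Section~\ref{sec:counting}, on Corollary~\ref{cor:universe} and its tightness, is
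not needed for the main theorem. Neither is Appendix~\ref{sec:appendix}, which
records a condensed proof of the extremal moonflower bound.

\subsection{Future directions}
\begin{enumerate}
\item \textbf{The remaining logarithms.} Do $O(\eps^{-2}k\log n)$ coordinates
always suffice? By Lemma~\ref{lem:lower}, the logarithm in
Corollary~\ref{cor:universe} cannot be removed.
\item \textbf{Finding blocks.} For which succinctly described codes can a maximal
collection of disjoint blocks be computed efficiently?
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

All sets are finite, $k$ is a positive integer, and $\log$ is to base $2$.

\subsection{Sets}

The \emph{trace} of $\calF\subseteq2^V$ on $X\subseteq V$ is
$\calF_X:=\{S\cap X:S\in\calF\}$. The family \emph{shatters} $X$ if $\calF_X=2^X$,
and $\VC(\calF)$ is the largest size of a shattered set. Let $\calU(\calF)$ be the
family of all unions of members of $\calF$, including the empty union. Passing to a
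subfamily or to a trace increases neither $\NRD$ nor $\VC$, and adding $\emptyset$
to $\calF$ does not change $\NRD$.

The following two observations appear in \cite{BG25}. Our proof of (b) is the one
in \cite{LMW26}.

\begin{lemma}[Unions and supports]\label{lem:basic}
If $\NRD(\calF)\le k$, then
\begin{enumerate}
\item[(a)] $\VC(\calF)\le\VC(\calU(\calF))\le k$;
\item[(b)] the members of $\calF^{\le w}$ together cover at most $kw$ points.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose $\calU(\calF)$ shatters $D$, and let $x\in D$. Some union meets $D$
exactly in $\{x\}$, and hence so does one of the sets forming that union. Thus $D$
is non-redundant for $\calF$.

(b) Take a minimal subfamily of $\calF^{\le w}$ that covers the same points. Each
of its members has a point in no other member. One such point from each member
gives a non-redundant set, so there are at most $k$ members.
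\end{proof}

\subsection{The Sauer--Shelah lemma and the Chernoff bound}

These are the only results that we use without proof.

\begin{lemma}[Sauer--Shelah \cite{Sau72,She72}]\label{lem:sauer}
Let $\calH$ be a family of subsets of a set of at most $N$ points, with
$\VC(\calH)\le d$ for a real $d\ge0$. Then $|\calH|\le\sum_{i\le d}\binom Ni$. In
particular,
\[
|\calH|\le(N+1)^d\qquad\text{and}\qquad
|\calH|\le\theta^{-d}(1+\theta)^N\quad\text{for all }\theta\in(0,1].
\]
\end{lemma}

The last form follows by multiplying the $i$-th term of the sum by
$\theta^{i-d}\ge1$.

\begin{lemma}[Chernoff bound \cite{Hoe63}]\label{lem:chernoff}
A sum of at most $w$ independent uniform signs exceeds $a>0$ in absolute value with
probability at most $2\exp(-a^2/(2w))$.
\end{lemma}

\section{Universe reduction}\label{sec:universe}

\subsection{Packing shattered sets}\label{sec:packing}

\begin{proof}[Proof of Theorem~\ref{thm:vc}]
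A \emph{block} is a nonempty set $D\subseteq V$ that is shattered by
$\calF^{\le t|D|}$. Let $D_1,\ldots,D_m$ be a maximal collection of pairwise
disjoint blocks, and let $I$ be their union. If a nonempty $D\subseteq V\setminus I$
is shattered by $\calF^{\le w}$, then $w>t|D|$, because $D$ is not a block. This
gives $\VC(\calF^{\le w}_{\bar I})\le w/t$. It remains to bound $|I|$.

Let $A$ be a uniformly random subset of $I$. For each $j\in[m]$ choose
$S_j\in\calF$, as a function of $A$, such that
\[
S_j\cap D_j=A\cap D_j\qquad\text{and}\qquad|S_j|\le t|D_j|.
\]
Independently of $A$, form $J\subseteq[m]$ by including each index independently
with probability $q:=1/(4t)$. Put
\[
X:=\bigcup_{j\in J}D_j\qquad\text{and}\qquad Z:=X\setminus\bigcup_{j\in J}S_j .
\]
The sets $S_j$ with $j\in J$ cover $A\cap X$, so $Z$ is disjoint from $A$. We
estimate $\E|Z|$ in two ways.

\medskip\noindent\textbf{Step 1: $Z$ is large.}
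Let $i\in J$. A point of $D_i\setminus A$ is not in $S_i$, so it belongs to $Z$
unless it lies in $S_j$ for some $j\in J\setminus\{i\}$. Two distinct indices both
lie in $J$ with probability $q^2$, and $\sum_i|S_j\cap D_i|\le t|D_j|$. Therefore
\begin{equation}\label{eq:large}
\E|Z|\ \ge\ \E|X\setminus A|-q^2\sum_{j}\sum_{i\ne j}\E|S_j\cap D_i|
\ \ge\ \frac{q|I|}{2}-q^2t|I|\ =\ \frac{q|I|}{4}.
\end{equation}

\noindent\textbf{Step 2: $Z$ is small.}
Condition on $J$, which fixes $X$. Then $Z$ belongs to
$\calZ:=\{X\setminus U:U\in\calU(\calF)\}$. Lemma~\ref{lem:basic}(a) and
Lemma~\ref{lem:sauer} with $\theta=1/16$ give
\[
|\calZ|=|\calU(\calF)_X|\le16^k(17/16)^{|X|}\le2^{4k+|X|/8}.
\]
For a fixed $Y\in\calZ$, the event $Z=Y$ implies $A\cap Y=\emptyset$, which has
probability $2^{-|Y|}$. Hence $\E[2^{|Z|}\mid J]\le|\calZ|$, and Jensen's
inequality gives $\E[\,|Z|\mid J]\le4k+|X|/8$. Averaging over $J$,
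\begin{equation}\label{eq:small}
\E|Z|\le4k+\frac{q|I|}{8}.
\end{equation}

Comparing \eqref{eq:large} with \eqref{eq:small} yields $q|I|\le32k$, that is,
$|I|\le128kt$.
\end{proof}

\subsection{Counting traces, and a lower bound}\label{sec:counting}

\begin{proof}[Proof of Corollary~\ref{cor:universe}]
Let $y:=\ln(ek/\lambda)\ge1$ and apply Theorem~\ref{thm:vc} with $t:=3y/\lambda$.
By Lemma~\ref{lem:basic}(b) and Lemma~\ref{lem:sauer} with $\theta=1/(kt)$,
\[
\bigl|\calF^{\le w}_{\bar I}\bigr|\le(kt)^{w/t}\Bigl(1+\frac1{kt}\Bigr)^{kw}
\le(ekt)^{w/t}.
\]
This is at most $\exp(\lambda w)$, since $\ln(ekt)=y+\ln(3y)\le3y=\lambda t$.
\end{proof}

Disjoint chains, which give the sparsification lower bound in \cite{LMW26}, also
show that the corollary is tight.

\begin{lemma}[Universe reduction lower bound]\label{lem:lower}
Let $\lambda\in(0,1]$ satisfy $k/\lambda\ge e^2$, and let
$w:=\lfloor\lambda^{-1}\ln(k/\lambda)\rfloor$. There is a family $\calF$ of sets of
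size at most $w$, with $\NRD(\calF)\le k$, for which
$|\calF_{\bar I}|\le\exp(\lambda w)$ implies
$|I|\ge(k/\lambda)(\ln(k/\lambda)-2)$.
\end{lemma}

\begin{proof}
Let $\calF:=\{\{i\}\times[j]:i\in[k],\,j\in[w]\}$. A non-redundant set has at most
one point in each row $\{i\}\times[w]$, so $\NRD(\calF)\le k$. Every point
$(i,j)\notin I$ is the last point of the trace $(\{i\}\times[j])\setminus I$, so
different points outside $I$ give different traces. Hence
$kw-|I|\le\exp(\lambda w)\le k/\lambda$. Finally,
$kw\ge(k/\lambda)(\ln(k/\lambda)-1)$.
\end{proof}

\section{Sparsification with a single $\log n$ factor}\label{sec:sparsify}

\subsection{One round}

Given $k$ and $t\ge1$, define $\delta(0):=0$ and, for integers $w\ge1$,
\[
d(w):=\min\{k,\lfloor w/t\rfloor\},\qquad
\delta(w):=\sqrt{\frac{6\,d(w)\ln(2kw)}{w}} .
\]

\begin{lemma}[Halving]\label{lem:halving}
Let $\calF\subseteq2^V$ have $\NRD(\calF)\le k$. There are disjoint sets
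$I,V'\subseteq V$ with $|I|\le128kt$ and $|V'|\le|V|/2$ such that
\[
\bigl|\,|S\cap I|+2|S\cap V'|-|S|\,\bigr|\le\delta(|S|)\,|S|
\qquad\text{for all }S\in\calF .
\]
\end{lemma}

\begin{proof}
We may assume $\emptyset\in\calF$. Take $I$ from Theorem~\ref{thm:vc}. Give the
points of $V\setminus I$ independent uniform signs $\chi(x)$, and write
$\chi(B):=\sum_{x\in B}\chi(x)$.

Fix $w\ge1$. By Theorem~\ref{thm:vc} and Lemma~\ref{lem:basic}, the family
$\calF^{\le w}_{\bar I}$ has VC dimension at most $d(w)$ and covers at most $kw$
points. By Lemma~\ref{lem:sauer} it has at most $(2kw)^{d(w)}$ members. If
$d(w)=0$, its only member is $\emptyset$, and $\chi(\emptyset)=0$. Otherwise, by
Lemma~\ref{lem:chernoff}, the probability that some member $B$ has
$|\chi(B)|>\delta(w)w$ is at most
\[
(2kw)^{d(w)}\cdot2(2kw)^{-3d(w)}\le\frac1{2w^2}.
\]
Since $\sum_{w\ge1}1/(2w^2)<1$, some $\chi$ satisfies
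$|\chi(S\setminus I)|\le\delta(|S|)|S|$ for all $S\in\calF$. Replacing $\chi$ by
$-\chi$ if necessary, the set $V':=\chi^{-1}(1)$ has size at most $|V|/2$. Now
observe that $|S\cap I|+2|S\cap V'|-|S|=\chi(S\setminus I)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\calF\subseteq2^{[n]}$ be the family of supports of the codewords.

\paragraph{Parameter choices.}
Set
\[
t:=2^{17}\eps^{-2}\log^2(2k)\log(2k/\eps),\qquad L:=\ln(2k^2t),\qquad
\eta:=\sqrt{6L/t}.
\]
From $2k^2t\le2^{17}(2k/\eps)^5$ we get $2\le L\le16\log(2k/\eps)$, and so
$\eta\le\eps/(32\log(2k))$. We claim that
\begin{equation}\label{eq:delta}
\delta(w)=0\ \text{ for }w<t,\qquad
\delta(w)\le\eta\cdot\min\bigl\{1,(kt/w)^{1/4}\bigr\}\ \text{ for }w\ge t .
\end{equation}
For $w\le kt$ this is immediate from the definitions. For $w=ktz$ with $z>1$, we
have $d(w)/w\le1/(tz)$ and $\ln(2kw)=L+\ln z\le L(1+\ln\sqrt z)\le L\sqrt z$. Thus
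$\delta(w)^2\le\eta^2/\sqrt z$, as claimed.

\paragraph{Recursive construction.}
Let $V_0:=[n]$ and $R:=\lfloor\log n\rfloor+1$. For $r=0,\ldots,R-1$, apply
Lemma~\ref{lem:halving} to the trace $\calF_{V_r}$ to obtain disjoint sets
$I_r,V_{r+1}\subseteq V_r$. The sets $I_r$ are pairwise disjoint, and
$V_R=\emptyset$. Let $T:=\bigcup_{r<R}I_r$, with $\alpha:=2^r$ on $I_r$. Then
$|T|\le128ktR$, which is the required bound.

\paragraph{Accuracy.}
Fix $S\in\calF$ and put
\[
w_r:=|S\cap V_r|,\qquad N_r:=2^rw_r+\sum_{i<r}2^i|S\cap I_i| .
\]
Then $N_0=|S|$, and $N_R$ is the weight that $(T,\alpha)$ assigns to $S$. By
Lemma~\ref{lem:halving},
\begin{equation}\label{eq:step}
|N_{r+1}-N_r|=2^r\bigl|\,|S\cap I_r|+2w_{r+1}-w_r\bigr|
\le\delta(w_r)\,2^rw_r\le\delta(w_r)N_r .
\end{equation}
The same lemma gives $w_{r+1}\le\frac{1+\eta}{2}w_r\le\frac34w_r$. Consequently, at
most $1+3\log k$ rounds have $t\le w_r\le kt$. The rounds with $w_r>kt$, read from
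last to first, have $w_r\ge(4/3)^ikt$ for $i=0,1,\ldots$ in turn. By
\eqref{eq:delta},
\[
\sum_{r<R}\delta(w_r)\le\eta\Bigl(1+3\log k+\sum_{i\ge0}(3/4)^{i/4}\Bigr)
\le\eta\,(16+3\log k)\le\frac{\eps}{2}.
\]
Applying \eqref{eq:step} for all $r$, we conclude that
\[
(1-\eps/2)|S|\le|S|\prod_{r<R}(1-\delta(w_r))\le N_R
\le|S|\prod_{r<R}(1+\delta(w_r))\le e^{\eps/2}|S|\le(1+\eps)|S| .
\]
Hence $(T,\alpha)$ is an $\eps$-sparsifier of $\calC$. \qed

\appendix

\section{Proof of the extremal moonflower bound}\label{sec:appendix}

The known proof \cite{FT85,LMW26} builds minimal transversals and then applies
Frankl's theorem on two families of sets \cite{Fra82}. Below, the two steps are
merged and written in terms of polynomials. We claim no new idea here.

\begin{theorem}[Extremal moonflower bound \cite{FT85,LMW26}]
Let $k,w\ge0$ be integers. If $\calF\subseteq2^{[n]}$ has $\NRD(\calF)\le k$ and
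all its members have size at most $w$, then $|\calF|\le\binom{k+w}{w}$.
\end{theorem}

\begin{proof}
For $S\in\calF$, let $A_S$ be a minimal subset of $[n]\setminus S$ that meets every
$S'\in\calF$ with $S'\not\subseteq S$. By minimality $A_S$ is non-redundant, so
$|A_S|\le k$. Define a point $y^S\in\mathbb{R}^w$ and a polynomial $P_S$ by
\[
\prod_{i\in S}(1-z/i)=1+y^S_1z+\cdots+y^S_wz^w,\qquad
P_S(y):=\prod_{a\in A_S}(1+y_1a+\cdots+y_wa^w).
\]
For $S'\in\calF$, the value $P_S(y^{S'})=\prod_{a\in A_S}\prod_{i\in S'}(1-a/i)$ is
nonzero exactly when $A_S\cap S'=\emptyset$, that is, when $S'\subseteq S$. If
$\calF$ is ordered by size, the matrix $(P_S(y^{S'}))$ is therefore triangular with
nonzero diagonal. So the $P_S$ are linearly independent. They have degree at most
$k$ in $w$ variables, and such polynomials form a space of dimension
$\binom{k+w}{w}$.
\end{proof}

\end{document}
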